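\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Strata and Casimir fields]
{Strata of De Concini--Kac--Procesi algebras and Casimir fields of
Richardson varieties: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime spectrum of a De Concini--Kac--Procesi algebra $\UU^w_-$ is a union
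of tori indexed by the Weyl group elements $y\le w$. Yakimov proved that the
torus indexed by $y$ has dimension $\dim\ker(y+w)$, and that this number is
also the transcendence degree of the field of rational Casimirs on the open
Richardson variety $R_{y,w}$. We give a short proof of both statements. The
first is deduced from the list of invariant primes, using the coproduct and an
extension of the base field. The second is linear algebra in one cotangent
space. The proof needs no specialization at $q=1$, no description of symplectic
leaves, no $R$-matrix commutation relations and no strong rationality theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A rational action of a torus on a noetherian $\KK$-algebra $U$ cuts $\Spec U$
into strata, one for each invariant prime ideal $I$. The stratum $\Spec_I U$
consists of the primes whose largest invariant subideal is $I$. Goodearl and
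Letzter \cite{GL} showed that it is homeomorphic to the spectrum of a Laurent
polynomial ring over some extension of $\KK$. Once the invariant primes have
been listed, it remains to find the coefficient field and the number of
variables for each of them.

Let $\UU^w_-$ be the subalgebra of $\UU_q(\g)$ which De Concini, Kac and
Procesi \cite{DKP} attached to an element $w$ of the Weyl group of a simple Lie
algebra $\g$. Its invariant primes were listed by M\'eriaux and Cauchon
\cite{MC} and, in explicit form, by Yakimov \cite{Y1}, who built on work of
Joseph \cite{J} and Gorelik \cite{G}. They are the ideals $I_w(y)$, $y\le w$,
recalled in Sect.~\ref{qalg}. The classical counterpart of $\UU^w_-/I_w(y)$ is
the open Richardson variety $R_{y,w}$ with the standard Poisson structure
$\pi$. Writing $E_{-1}$ for the $(-1)$-eigenspace in the reflection
representation, put
\[
d=\dim E_{-1}(w^{-1}y)=\dim\ker(y+w).
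\]
The main theorem of \cite{Y2} has two parts. The first says that the stratum of
$I_w(y)$ is the spectrum of a Laurent polynomial ring over $\KK$ in $d$
variables, if $\KK$ has characteristic $0$ and $q$ is transcendental over
$\QQ$. The second says that the rational Casimirs on $(R_{y,w},\pi)$ form a
field of transcendence degree $d$. This paper gives a simpler proof of both
parts, see Theorem~\ref{main}.

In \cite{Y2} the two parts are proved together. An integral form of
$\UU^w_-/I_w(y)$ is specialized to the Poisson algebra $\CC[R_{y,w}]$, and the
center is then bounded by means of the symplectic foliation, whose description
is taken from \cite{EL,GY}. Bell, Casteels and Launois \cite{BCL} found the
dimension formula independently, in the parametrization of \cite{MC}, by
computing the kernel of a skew-symmetric matrix. The two parametrizations were
matched in \cite{GeY}.

The shortest proof of the first part known to us, and the one closest to ours,
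is Yakimov's \cite[Proposition 4.1]{Y3}. It traps the degrees of central
elements between two lattices of rank $d$. That final step takes a few lines,
and we keep it. The work lies in its three inputs: certain elements $a_\la$
commute with homogeneous elements up to prescribed powers of $q$, they are
nonzero modulo $I_w(y)$, and the coefficient field is $\KK$. The usual sources
for these facts are, respectively, the $R$-matrix relations in the quantized
coordinate ring, the Joseph--Gorelik analysis of the strata, and the strong
rationality theorem for iterated skew polynomial rings
\cite[Theorem II.6.4]{BG}. The second part is not treated in \cite{Y3}. The
known route to it passes through the rank formula for $\pi$, obtained from the
general theories of Evens--Lu \cite{EL} or Lu--Mouquin \cite{LM}.

We replace each of these inputs by a direct argument of one or two paragraphs.
The commutation relations are read off from the two extreme terms of the
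coproduct. The nonvanishing is checked on one explicit vector. The coefficient
field is $\KK$ because the list of invariant primes does not change when that
field is taken as the new base field. On the Poisson side, the decomposition of
a covector as $p_-+p_0+p_+$ yields both the Casimirs and the upper bound, so no
passage between the quantum and classical settings is needed. Apart from
textbook material, we quote only the two results which set up the problem: the
construction and classification of the ideals $I_w(y)$, and the
Goodearl--Letzter theorem.

Several ingredients have precedents. The elements $a_\la$ are those of
\cite{Y2}. The vector in Lemma~\ref{nonzero} imitates the parametrizations of
Marsh and Rietsch \cite{MR} by positive subexpressions. Gorelik already used
the stability of her classification under field extensions, for another
purpose, in \cite[\S 7.4]{G}. Casimirs built from generalized minors appear for
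double Bruhat cells in \cite{KZ,Re}, and the computation in
Sect.~\ref{Poisson} is a hands-on version of the rank computations of
\cite{EL,LM}.

Sect.~\ref{qalg} fixes notation and states the two quoted theorems.
Sect.~\ref{Poisson}, which uses no quantum groups, computes the kernel of
$\pi$. Sect.~\ref{dimensions} computes the centers and concludes the proof.

\section{Quantized nilpotent algebras and their invariant primes}\label{qalg}

Throughout, $\KK$ is a field of characteristic $0$ and $q\in\KK$ is
transcendental over $\QQ$. We write $W$, $Q$, $P$, $P_+$ for the Weyl group,
root lattice, weight lattice and dominant weights of $\g$. The simple roots are
$\al_i$, and $\pr{\cdot}{\cdot}$ is the invariant form for which short roots
have square length $2$.

We follow the conventions of \cite{Y1}. The algebra $\UU_q(\g)$ has generators
$X_i^\pm$, $K_i^{\pm1}$, is graded by $\deg X_i^\pm=\pm\al_i$, $\deg K_i=0$,
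and has coproduct
\begin{equation}\label{coprod}
\begin{gathered}
\Delta(X_i^+)=X_i^+\otimes K_i+1\otimes X_i^+,\qquad
\Delta(X_i^-)=X_i^-\otimes 1+K_i^{-1}\otimes X_i^-,\\
\Delta(K_i)=K_i\otimes K_i .
\end{gathered}
\end{equation}
The elements $X_i^\pm$ generate the subalgebras $\UU_\pm$. For
$\ga=\sum n_i\al_i$, the element $K_\ga=\prod K_i^{n_i}$ acts on vectors of
weight $\nu$ by $q^{\pr{\ga}{\nu}}$. For $\la\in P_+$ let $V(\la)$ be the
simple module with highest weight vector $v_\la$. We embed $V(\la+\mu)$ in
$V(\la)\otimes V(\mu)$ by $v_{\la+\mu}=v_\la\otimes v_\mu$.

Lusztig's operators $T_x$, $x\in W$, act compatibly on $\UU_q(\g)$ and on the
modules $V(\la)$. The vector $T_xv_\la$ spans the weight space of weight
$x\la$, and
\begin{gather}
T_xv_{\la+\mu}=T_xv_\la\otimes T_xv_\mu,\label{tensor}\\
T_x(X_i^-)\in\UU_-\quad\text{if } xs_i>x,\label{rootv}
\end{gather}
see \cite{L} and \cite[\S\S 2.3--2.5]{Y1}. Put
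$V_x^\pm(\la)=\UU_\pm T_xv_\la$. If $s_ix>x$, then
\begin{equation}\label{Dem}
V^+_{s_ix}(\la)\text{ contains }V^+_x(\la)
\text{ and is stable under }X_i^\pm\text{ and }T_i .
\end{equation}
Indeed, $T_xv_\la$ and $T_{s_ix}v_\la$ are the top and the bottom of one
$\al_i$-string, $[X_i^-,\UU_+]\subseteq\UU_+K_i+\UU_+K_i^{-1}$, and $T_i$ acts
on each weight vector by a polynomial in $X_i^\pm$.

Given a reduced word $w=s_{i_1}\cdots s_{i_l}$, the elements
$T_{i_1}\cdots T_{i_{k-1}}(X^-_{i_k})$, $1\le k\le l$, generate the algebra
$\UU^w_-$. It is $Q$-graded and noetherian \cite{DKP,MC}. Its torus invariant
ideals are its graded ideals.

Let $R^+=\bigoplus_{\la\in P_+}V(\la)^*$, with the product
\[
\xi\eta=(\xi\otimes\eta)|_{V(\la+\mu)},\qquad \xi\in V(\la)^*,\ \eta\in V(\mu)^*.
\]
This is the algebra of matrix coefficients $u\mapsto\xi(uv_\la)$. A functional
is \emph{supported at} $\nu$ if it kills all weight spaces of weight different
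from $\nu$. Let $c_x^\la\in V(\la)^*$ be supported at $x\la$, with
$c_x^\la(T_xv_\la)=1$. By \eqref{coprod} and \eqref{tensor},
$c_x^\la c_x^\mu=c_x^{\la+\mu}$, and the subspaces
\[
J_x^\pm=\bigoplus_{\la\in P_+}V_x^\pm(\la)^\perp
\]
are two-sided ideals of $R^+$.

The elements $c_w^\mu$ form an Ore set \cite[Lemma 9.1.10]{J}. The fractions
$(c_w^\mu)^{-1}\eta$ with $\mu\in P_+$, $\eta\in V(\mu)^*$ form an algebra
$R_0^w$. It is $Q$-graded: such a fraction has degree $w\mu-\nu$ if $\eta$ is
supported at $\nu$. Finally, let $\sum_jY_j\otimes Z_j$ be the partial
$R$-matrix of $w$ \cite[\S 2.4]{Y1}, so that $\{Y_j\}$ and $\{Z_j\}$ are dual
homogeneous bases of $\UU^w_+$ and $\UU^w_-$, defined over $\QQ(q)$. It enters
only through the following definition of the ideals $I_w(y)$.

\begin{theorem}[Gorelik \cite{G}, Yakimov
{\cite[Theorems 3.7, 3.8, Remark 3.9]{Y1}}]\label{class}
Let $\KK$ be any field of characteristic $0$ and let $q\in\KK$ be
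transcendental over $\QQ$.

(a) The formula $\phi_w\big((c_w^\mu)^{-1}\eta\big)=\sum_j\eta(Y_jT_wv_\mu)Z_j$
defines a surjective homomorphism of graded algebras
$\phi_w\colon R^w_0\to\UU^w_-$. Its kernel consists of the fractions
$(c_w^\mu)^{-1}\eta$ with $\eta\in V_w^+(\mu)^\perp$.

(b) The graded prime ideals of $\UU^w_-$ are exactly the sets
\[
I_w(y)=\big\{\phi_w\big((c_w^\mu)^{-1}\eta\big)\mid
\mu\in P_+,\ \eta\in V_y^-(\mu)^\perp\big\},\qquad y\le w,
\]
and they are completely prime.
\end{theorem}

\begin{theorem}[Goodearl--Letzter {\cite[Theorem 6.6]{GL}},
{\cite[Theorem II.2.13]{BG}}]\label{GLthm}
Let $U$ be a noetherian $Q$-graded $\KK$-algebra and $I$ a graded completely
prime ideal. The nonzero homogeneous elements of $U/I$ form an Ore set. If $L$
is the corresponding localization and $Z(L)$ its center, then $\Spec_IU$ is
homeomorphic to $\Spec Z(L)$.
\end{theorem}

From now on $y\le w$ are fixed, and $d=\dim\ker(y+w)$. Note that the lattice
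$P\cap\ker(y+w)$ has rank $d$, and that the orthogonal complement of $(y+w)P$
has dimension $d$.

\section{The Poisson structure on Richardson varieties}\label{Poisson}

In this section $\g$ is taken over $\CC$, and $G$ is the corresponding simply
connected group. Let $B^\pm$ be opposite Borel subgroups, with Lie algebras
$\bb_\pm=\hh\oplus\nn_\pm$. We write $p=p_-+p_0+p_+$ for the decomposition of
$p\in\g$ along $\nn_-\oplus\hh\oplus\nn_+$, and identify $\g$ with $\g^*$ by
the invariant form. The standard Poisson structure on $G/B^+$ is
\[
\pi=\sum_{\al>0}\chi(x_\al^+)\wedge\chi(x_\al^-),
\]
where $\chi$ is the infinitesimal action and the root vectors satisfy
$\pr{x_\al^+}{x_\al^-}=1$. Rescaling the form rescales $\pi$ and does not
affect its Casimirs.

For $m=gB^+$ put $\bb_m=\Ad_g\bb_+$ and $\nn_m=\Ad_g\nn_+=\bb_m^\perp$. The
tangent space at $m$ is $\g/\bb_m$ and the cotangent space is $\nn_m$.
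Contracting $\pi$ with $p\in\nn_m$ gives
\begin{equation}\label{sharp}
\pi^\sharp(p)=p_--p_+\equiv 2p_-+p_0\equiv-(2p_++p_0)\pmod{\bb_m},
\end{equation}
where the three representatives differ by multiples of $p$.

The open Richardson variety $R_{y,w}=(B^-yB^+\cap B^+wB^+)/B^+$ is a transverse
intersection of two orbits, and it is smooth and irreducible \cite{Ri}. For
$m\in R_{y,w}$ we have
\begin{equation}\label{tangent}
T_mR_{y,w}=\big((\bb_-+\bb_m)\cap(\bb_++\bb_m)\big)/\bb_m .
\end{equation}
This space contains the image of $\pi^\sharp$, by \eqref{sharp}. So $\pi$
restricts to $R_{y,w}$, and the kernel of the restriction at $m$ is
\[
N_m=\{\,p|_{T_mR_{y,w}}\mid p\in\nn_m,\ \pi^\sharp(p)=0\,\}.
\]
The Poisson center $Z_\pi(\CC(R_{y,w}))$, or field of rational Casimirs,
consists of the rational functions $f$ such that $df_m\in N_m$ wherever $f$ is
regular.

Let $\la$ be a fundamental weight and $v_\la$ a highest weight vector of the
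corresponding $G$-module. For $x\in W$ let $c_x$ be a nonzero functional on
this module supported at $x\la$. For $m=gB^+\in R_{y,w}$ put $v=gv_\la$. Since
$g\in B^-yB^+$, the vector $v$ is a nonzero vector of weight $y\la$ plus terms
of lower weight. Since $g\in B^+wB^+$, it is also a nonzero vector of weight
$w\la$ plus terms of higher weight. Hence
\[
f_\la(m)=c_y(v)/c_w(v)
\]
is an invertible regular function on $R_{y,w}$. Define $f_\la$ for all
$\la\in P$ by $f_{\la+\mu}=f_\la f_\mu$.

\begin{lemma}\label{dlog}
For $m\in R_{y,w}$, $\la\in P$, $h\in\hh$ and $p\in\nn_m$,
\[
(d\log f_\la)_m(h)=\pr{(y-w)\la}{h},\qquad
(d\log f_\la)_m(\pi^\sharp(p))=\pr{(y+w)\la}{p_0}.
\]
\end{lemma}

\begin{proof}
By additivity we may take $\la$ fundamental. The logarithmic derivative of
$c_y/c_w$ at $m$ along $b\in\g$ is
\[
c_y(bv)/c_y(v)-c_w(bv)/c_w(v).
\]
By the two descriptions of $v$, the first quotient is $\pr{y\la}{b_0}$ if
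$b\in\bb_-$, and the second is $\pr{w\la}{b_0}$ if $b\in\bb_+$. Taking $b=h$
gives the first formula. For the second, note that $pv=0$, so
$(p_--p_+)v=(2p_-+p_0)v=-(2p_++p_0)v$. Use the middle expression in the first
quotient and the last expression in the second.
\end{proof}

\begin{theorem}\label{kernel}
Let $\la_1,\dots,\la_d$ be a basis of $P\cap\ker(y+w)$. For every
$m\in R_{y,w}$, the differentials of $f_{\la_1},\dots,f_{\la_d}$ at $m$ form a
basis of $N_m$.
\end{theorem}

\begin{proof}
By the second formula of Lemma~\ref{dlog} these differentials kill the image of
$\pi^\sharp$, so they lie in $N_m$. By the first formula they are linearly
independent, because the weights $(y-w)\la_i=2y\la_i$ are.

It remains to show that $\dim N_m\le d$. Let $p\in\nn_m$ satisfy
$\pi^\sharp(p)=0$. By Lemma~\ref{dlog}, $p_0$ lies in the $d$-dimensional
subspace of $\hh$ orthogonal to $(y+w)P$. So it suffices to show that $p$
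vanishes on $T_mR_{y,w}$ when $p_0=0$. In that case $p_-+p_+$ and $p_--p_+$
both lie in $\bb_m$, hence so do $p_-$ and $p_+$. A nilpotent element of a
Borel subalgebra lies in its nilradical, so $p_\pm\in\nn_m\cap\nn_\pm$. Thus
$p_\pm$ is orthogonal to $\bb_m+\bb_\pm$, and both $p_+$ and $p_-$ vanish on
the space \eqref{tangent}.
\end{proof}

\section{Dimensions of the strata}\label{dimensions}

We return to the field $\KK$. Put $A=\UU^w_-/I_w(y)$, and let $L$ be its
localization at the nonzero homogeneous elements. Thus $L$ is a $Q$-graded
domain in which every nonzero homogeneous element is invertible. Let
$J=J_y^-+J_w^+\subset R^+$.

\begin{lemma}\label{comm}
If $\la,\mu\in P_+$ and $\eta\in V(\mu)^*$ is supported at $\nu$, then
\[
c_y^\la\eta-q^{\pr{y\la}{\nu-y\mu}}\eta c_y^\la\in J_y^-,\qquad
c_w^\la\eta-q^{-\pr{w\la}{\nu-w\mu}}\eta c_w^\la\in J_w^+ .
\]
\end{lemma}

\begin{proof}
Let $u\in\UU_-$ have degree $\ga$. By \eqref{coprod}, the only term of
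$\Delta(u)$ which does not lower the weight in the first factor is
$K_\ga\otimes u$, and the only one which does not lower it in the second is
$u\otimes1$. With \eqref{tensor} this gives
\begin{equation}\label{eval}
\begin{aligned}
(c_y^\la\eta)(uT_yv_{\la+\mu})&=q^{\pr{y\la}{\ga}}\eta(uT_yv_\mu),\\
(\eta c_y^\la)(uT_yv_{\la+\mu})&=\eta(uT_yv_\mu).
\end{aligned}
\end{equation}
Both values are zero unless $\ga=\nu-y\mu$, which proves the first relation.
For $u\in\UU_+$ the corresponding terms are $1\otimes u$ and $u\otimes K_\ga$.
The factor $q^{\pr{w\la}{\ga}}$ therefore appears in the value of
$\eta c_w^\la$ instead of that of $c_w^\la\eta$, which proves the second.
\end{proof}

\begin{lemma}\label{nonzero}
For all $\la,\mu\in P_+$ we have $c_w^\mu c_y^\la\notin J$.
\end{lemma}

\begin{proof}
Take a reduced word $w=s_{i_1}\cdots s_{i_l}$ and put
$x_k=s_{i_k}\cdots s_{i_l}$, $x_{l+1}=1$. Define $y_l=y$ and
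$y_{k-1}=\min(y_k,y_ks_{i_k})$. The lifting property of the Bruhat order gives
$y_k\le s_{i_1}\cdots s_{i_k}$, so $y_0=1$. Consider the operator
$g=g_1\cdots g_l$, where
\[
g_k=\begin{cases}
T_{i_k}&\text{if } y_{k-1}<y_k,\\
(X_{i_k}^-)^{n_k},\quad n_k=\pr{x_{k+1}\mu}{\al_{i_k}^\vee},&\text{if } y_{k-1}=y_k.
\end{cases}
\]
In both cases $g_k$ takes $T_{x_{k+1}}v_\mu$ to a nonzero multiple of
$T_{x_k}v_\mu$, so $c_w^\mu(gv_\mu)\ne0$. By \eqref{Dem},
$gv_{\la+\mu}\in V_w^+(\la+\mu)$. Since $y_ks_{i_k}>y_k$ in the second case,
\eqref{rootv} lets us move all the braid operators to the right and write
$g=uT_y$, with $u\in\UU_-$ independent of the module. Hence $gv_{\la+\mu}$ also
lies in $V_y^-(\la+\mu)$, and it is killed by $J\cap V(\la+\mu)^*$. But
\eqref{eval} gives $(c_w^\mu c_y^\la)(gv_{\la+\mu})=c_w^\mu(gv_\mu)\neq0$.
\end{proof}

For $\la\in P_+$ let $a_\la\in A$ be the class of
$\phi_w\big((c_w^\la)^{-1}c_y^\la\big)$. It has degree $(w-y)\la$.

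\begin{lemma}\label{normal}
The elements $a_\la$ are nonzero, and
\begin{equation}\label{acomm}
a_\la f=q^{-\pr{(y+w)\la}{\ga}}fa_\la\qquad\text{for all } \ga\in Q,\ f\in L_\ga .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{comm}, the elements $c_w^\mu$ commute in $R^+/J$, up to nonzero
scalars, with all functionals supported at one weight. So they can be inverted.
Call the resulting ring $B$. An element $\xi\in R^+$ vanishes in $B$ exactly
when $c_w^\mu\xi\in J$ for some $\mu$. The kernel of $R_0^w\to B$ therefore
consists of the fractions which can be written with numerator in $J$. By
Theorem~\ref{class} this kernel is $\phi_w^{-1}(I_w(y))$. Thus $A$ embeds in
$B$, and $a_\la\ne0$ by Lemma~\ref{nonzero}.

Any $f\in A_\ga$ has the form $(c_w^\mu)^{-1}\eta$, with $\eta$ supported at
$w\mu-\ga$. Applying Lemma~\ref{comm} to the numerator and to the denominator,
we get
\[
c_y^\la f=q^{-\pr{y\la}{\ga}}fc_y^\la,\qquad
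c_w^\la f=q^{\pr{w\la}{\ga}}fc_w^\la
\]
in $B$. This proves \eqref{acomm} for $f\in A$, and the relation passes to
fractions.
\end{proof}

\begin{lemma}\label{degzero}
The central elements of $L$ of degree $0$ are the scalars.
\end{lemma}

\begin{proof}
They form a field $F\supseteq\KK$, so Theorem~\ref{class} holds over $F$ as
well. The construction of the ideals $I_w(x)$ commutes with extension of
scalars. Hence the graded primes of $\UU^w_-\otimes_\KK F$ are the ideals
$I_w(x)\otimes_\KK F$, $x\le w$. The multiplication map
$\UU^w_-\otimes_\KK F\to L$ is a graded homomorphism to a domain, so its kernel
is one of these ideals. The kernel meets $\UU^w_-$ in $I_w(y)$, so it equals
$I_w(y)\otimes_\KK F$. In other words, $A\otimes_\KK F\to L$ is injective.

Now write $z\in F$ as $b^{-1}a$ with $a,b\in A$, $b\neq0$. The elements
$a\otimes1$ and $b\otimes z$ have the same image in $L$. They are therefore
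equal, and $z\in\KK$.
\end{proof}

We can now prove the theorem of \cite{Y2}.

\begin{theorem}\label{main}
Let $\KK$ be a field of characteristic $0$, let $q\in\KK$ be transcendental
over $\QQ$, and let $y\le w$ be elements of $W$. Put $d=\dim E_{-1}(w^{-1}y)$.

(a) The stratum $\Spec_{I_w(y)}\UU^w_-$ is homeomorphic to
$\Spec\KK[z_1^{\pm1},\dots,z_d^{\pm1}]$.

(b) The field $Z_\pi(\CC(R_{y,w}))$ has transcendence degree $d$ over $\CC$.
\end{theorem}

\begin{proof}
(a) The center $Z(L)$ is graded, and its nonzero homogeneous elements are
invertible. Their degrees form a subgroup $\Gamma\subseteq Q$. By
Lemma~\ref{degzero}, $Z(L)_\ga$ is one-dimensional over $\KK$ for each
$\ga\in\Gamma$. Choosing central elements whose degrees form a basis of
$\Gamma$, we see that $Z(L)$ is a Laurent polynomial ring over $\KK$ in
$\operatorname{rank}\Gamma$ variables. By Theorem~\ref{GLthm} it remains to
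show that this rank is $d$, which we do as in \cite[Proposition 4.1]{Y3}.

Let $\la\in P\cap\ker(y+w)$, and write $\la=\la'-\la''$ with
$\la',\la''\in P_+$. By Lemma~\ref{normal}, $a_{\la'}a_{\la''}^{-1}$ is a
nonzero central element of degree $(w-y)\la=2w\la$. Conversely, a nonzero
central element of degree $\ga$ commutes with every $a_\la$. Since $q$ is not a
root of unity, \eqref{acomm} forces $\pr{(y+w)\la}{\ga}=0$ for all
$\la\in P_+$. Thus
\[
2w\big(P\cap\ker(y+w)\big)\subseteq\Gamma\subseteq Q\cap\big((y+w)P\big)^\perp,
\]
and both outer lattices have rank $d$.

(b) Rational functions on a smooth irreducible complex variety are
algebraically independent if and only if their differentials are linearly
independent at some point where all of them are regular. By
Theorem~\ref{kernel}, $f_{\la_1},\dots,f_{\la_d}$ are algebraically independent
Casimirs. The differentials of any $d+1$ Casimirs at a point $m$ lie in the
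$d$-dimensional space $N_m$, so these functions are algebraically dependent.
\end{proof}

\begin{remark}
Theorem~\ref{kernel} says that $\pi$ has corank $d$ at every point of
$R_{y,w}$. So the formula for the codimension of the symplectic leaves, which
is an input in \cite{Y2}, comes out here as a by-product.

Apart from Theorem~\ref{class}, the proof of (a) uses only that $q$ is not a
root of unity. Theorem~\ref{class} is known for all fields and all such $q$
\cite[Theorems 2.2 and 3.1]{Y4}. It is stated there for the opposite coproduct,
with $\phi_w$ an antihomomorphism, which does not affect centers. The same
argument therefore gives (a) in the generality of \cite{BCL} and
\cite[Proposition 4.1]{Y3}.
\end{remark}

\noindent{\footnotesize Where an arXiv number is given, section and theorem
numbers refer to the arXiv version.}

\end{document}
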